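# Eigenvector deviations and fluctuations from a two-term identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cape, Tang and Priebe gave a row-wise error bound, a linear expansion and a central limit theorem for the leading eigenvectors of a low-rank matrix plus noise. We derive all three from a short deterministic lemma built on an exact two-term formula for the remainder. The only perturbation result used is Weyl's inequality. The proof removes the assumptions on the condition number and the rank, and it improves the remainder bound.

The proof also exposes a constant dropped in the original argument, which makes the original statements false for some very sparse models. We prove them for exactly the parameter values for which they are true. With the constant restored, we prove them for all parameter values.

## 1. The theorem and its known proofs

### Setting

Let $M=U\Lambda U^\top$ be a deterministic real $n\times n$ matrix, where $U^\top U=I_r$ and $\Lambda$ is diagonal and invertible. Let $E$ be a random symmetric matrix. Its entries need not be independent.

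Let $D$ be the diagonal matrix of the $r$ eigenvalues of $M+E$ of largest modulus, and let $V$ hold corresponding orthonormal eigenvectors. These are $\hat\Lambda$ and $\hat U$ in [2]. Take a singular value decomposition $U^\top V=W_1\Sigma W_2^\top$ and put
$$W=W_1W_2^\top,\qquad R=V-UW-EU\Lambda^{-1}W .$$

For a matrix $Z$, write $Z_i$ for its $i$th row, viewed as a column vector. Let $\|Z\|$ be the spectral norm and $\|Z\|_{2,\infty}=\max_i\|Z_i\|$. We use throughout that
$$\|ZB\|_{2,\infty}\le\|Z\|_{2,\infty}\|B\|,\qquad \|Z\|_{2,\infty}\le\|Z\|.$$

Fix $\xi>1$ and a sequence $\rho=\rho_n\in(0,1]$. Put
$$d=n\rho,\qquad L=(\log n)^\xi,\qquad \mu=\|U\|_{2,\infty}\ge n^{-1/2}.$$
"With high probability" means with probability at least $1-n^{-\gamma}$, for some constant $\gamma>0$ and all large $n$. We write $Y\lesssim Z$ if $Y$ is at most a constant times $Z$ with high probability.

Our standing assumption is the following.

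**(S)** We have $d/L^2\to\infty$. There are constants $c,C>0$ such that $\min_j|\Lambda_{jj}|\ge cd$ for large $n$, and $\|E\|\le C\sqrt d$ with high probability. We set $\theta=C/c$.

Two further hypotheses appear in the statements.

**(P$_m$)** There are constants $C_E,\nu>0$ such that, for large $n$, each $1\le k\le m$, each $i$ and each column $u$ of $U$,
$$|(E^ku)_i|\le (C_Ed)^{k/2}L^k\|u\|_\infty$$
with probability at least $1-e^{-\nu L}$.

**(N)** We have $M=\rho XX^\top$ with $X\in\mathbb R^{n\times r}$, and $n^{-1}X^\top X$ converges to an invertible matrix $\Xi$. For a fixed index $i$, $d^{-1/2}(EX)_i\Rightarrow\mathcal N_r(0,\Gamma_i)$.

Under (N), let $W_X$ be the orthogonal matrix with $\rho^{1/2}X=U\Lambda^{1/2}W_X$.

### The original statements

Put
$$K=\Big\lceil\frac{\log n}{\log d}\Big\rceil,\qquad \Delta=r\max\{L^2,\ \|U^\top EU\|+1\}\,\mu .$$
Besides (S), Cape, Tang and Priebe [2] assume that $\rho_n$ converges, that $\Lambda$ has bounded condition number, and that $\sqrt r\le L$. Their three theorems, in the arXiv version, are as follows.

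**(I)** Under (P$_K$),
$$\|V-UW\|_{2,\infty}\lesssim d^{-1/2}\min\{\sqrt r L\mu,\,1\}.$$

**(II)** Under (P$_{K+1}$),
$$\|R\|_{2,\infty}\lesssim \Delta/d,\qquad \|EU\Lambda^{-1}W\|_{2,\infty}\lesssim d^{-1/2}\sqrt rL\mu.$$

**(III)** Under (P$_{K+1}$) and (N), if $\rho^{-1/2}\Delta\to0$ in probability, then
$$n\rho^{1/2}\,W_X^\top(WV_i-U_i)\Rightarrow\mathcal N_r\big(0,\ \Xi^{-3/2}\Gamma_i\,\Xi^{-3/2}\big).\tag{1}$$

The statements in [2] assert only that suitable orthogonal matrices exist. Our positive results use the $W$ and $W_X$ above, and our counterexamples apply to every choice.

### Known proofs

Erdős, Knowles, Yau and Yin [4] expanded the top eigenvector of a random graph in powers of the noise. Eldridge, Belkin and Wang [3] developed this into a general method for individual eigenvectors. They bound low powers entrywise and high powers in spectral norm.

The proof in [2] treats the whole eigenspace. It uses the Davis–Kahan theorem and the series solution of a Sylvester equation, and it splits $R$ into five terms. Two of these involve
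$$U^\top VD^{-s}-\Lambda^{-s}U^\top V,\qquad s=1,2.$$
Each is bounded by a separate Hadamard-product argument, at the cost of factors of $r$ and of the condition number. This is the simplest earlier argument for (I)–(III) that I know. Xie and Zhang [9] use the same series in their higher-order theory.

Related bounds have been proved by contour integration [7], leave-one-out arguments [1, 5, 8] and local laws [6]. Several of these reach $d\asymp\log n$, which (S) excludes. They rely on independence assumptions or close substitutes, so they do not give (I)–(III) under the hypotheses above.

## 2. Results

**Theorem 1.** Assume (S). Let $m=m_n$ be an integer with $1\le m\le\log n$, and put
$$t=(\theta/\sqrt d)^m,\qquad \Delta'=\big(\sqrt rL^2+\|U^\top EU\|\big)\mu+t .$$

(a) Under (P$_m$), $\ \|V-UW\|_{2,\infty}\lesssim d^{-1/2}\min\{\sqrt rL\mu+t,\,1\}$.

(b) Under (P$_{m+1}$), $\ \|R\|_{2,\infty}\lesssim\Delta'/d$ and $\|EU\Lambda^{-1}W\|_{2,\infty}\lesssim d^{-1/2}\sqrt rL\mu$.

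(c) Under (P$_{m+1}$) and (N), if $\rho^{-1/2}\Delta'\to0$ in probability, then (1) holds.

No bound on the rank or the condition number is assumed. The factor $r$ in $\Delta$ has become $\sqrt r$ in one term and $1$ in the other.

**Corollary 2.** Assume (S).

1. Statements (I)–(III) hold as written if $\theta^K=O(L)$. This covers every $\theta$ when $d\ge n^\alpha$ for a fixed $\alpha>0$, and every $d$ when $\theta\le1$.
2. Statements (I)–(III) always hold with $K$ replaced by
$$K_*=\Big\lceil\frac{\log n}{\log(d/\theta^2)}\Big\rceil .$$

*Proof.* For $m=K$ we have $t\le\theta^Kn^{-1/2}$. For $m=K_*$ we have $t\le n^{-1/2}$. In both cases $t=O(L\mu)$, so Theorem 1 gives the claims. ∎

Assumption (S) determines $\rho$ only up to a constant factor. If $\theta>1$, replacing $\rho$ by $\rho/\theta^2$ turns $\theta$ into $1$ and $K$ into $K_*$. So part 2 is the original theorem with $\rho$ suitably normalized.

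Some such correction is necessary. The proof in [2] bounds the tail of its series using $d^{-K/2}\le n^{-1/2}$. It drops a factor $\theta^K$, which can be unbounded. The next theorem determines exactly when the uncorrected statements hold.

**Theorem 3.** Fix $c,C,\xi$ and a convergent sequence $\rho_n$ with $d/L^2\to\infty$. Put
$$\tau=\sqrt n\,\Big(\frac{\theta}{2\sqrt d}\Big)^K .$$
Consider all models satisfying (S) with these parameters.

- (I) holds for all of them if and only if $\tau=O(L)$.
- (II) holds for all of them if and only if $\tau=O(L^2)$.
- If $d/L^4\to\infty$, then (III) holds for all of them if and only if $\tau=o(\sqrt d)$.

The counterexamples have rank one, so they also satisfy the additional assumptions of [2].

If $d/L^4\not\to\infty$, then (III) is vacuous, because $\rho^{-1/2}\Delta\ge L^2/\sqrt d$.

For example, take $c=1$, $C=4$ and $d=(\log n)^{5\xi}$. Since $d^K\le nd$, we get $\tau\ge2^K/\sqrt d$, with $K\asymp\log n/\log\log n$. This exceeds every power of $\log n$, so all three statements fail as written.

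The usual applications are unaffected. The moment estimates that verify (P$_m$) for independent entries [3, 4, 7] reach $m$ of order $\log n$, whereas $K_*=o(\log n)$.

**What is new.** The simplification is to keep the matrix $A=\Lambda U^\top VD^{-1}$ intact. Both $U$ and $EU\Lambda^{-1}$ then occur in $V$ with this same coefficient, as identity (7) below shows. One estimate of $A-W$ therefore replaces both commutation arguments. The Davis–Kahan theorem and the Sylvester series are not needed either. The improved bounds under these hypotheses and Theorem 3 are also new, to my knowledge.

**What is borrowed.** The split into low and high powers comes from [3, 4], and our recursion (2) is a finite form of their expansion. The approximation $U+EU\Lambda^{-1}$, the choice of $W$ and the bound on $U^\top V-W$ are standard [1, 2]. The passage from (b) to (c) follows [2].

Sections 3 and 4 contain the whole proof of Theorem 1. Section 5 is needed only for Theorem 3.

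## 3. The deterministic lemma

Dividing $M$ and $E$ by the same positive number does not change $U$, $V$, $W$ or $R$. We state the lemma in a convenient scale.

**Lemma 4.** Suppose that $\|\Lambda^{-1}\|\le1$, $\|D^{-1}\|\le1$ and $\|E\|\le\varepsilon\le1$. Put
$$a_k=\|E^kU\|_{2,\infty},\qquad b_k=\|E^kV\|_{2,\infty},\qquad \delta=\|U^\top EU\|+2\varepsilon^2\le3\varepsilon .$$
Then
$$b_k\le2a_k+b_{k+1}\qquad(k\ge0),\tag{2}$$
$$\|V-UW\|_{2,\infty}\le\min\{\delta\mu+b_1,\ 2\varepsilon\},\tag{3}$$
$$\|R\|_{2,\infty}\le\delta\mu+4\varepsilon a_1+b_2.\tag{4}$$

*Proof.* Let $H=U^\top V$, $Q=I-UU^\top$ and $A=\Lambda HD^{-1}$. Then $V=UH+QV$, and the eigenvalue equation $(M+E)V=VD$ reads
$$V=UA+EVD^{-1}.\tag{5}$$
In particular $\|A\|=\|UA\|\le1+\varepsilon\le2$. We multiply (5) on the left by three matrices in turn.

*Multiplying by $E^k$* gives (2).

*Multiplying by $Q$* gives
$$QV=QEVD^{-1},\qquad\text{so}\qquad\|QV\|\le\varepsilon.\tag{6}$$
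Since $H^\top H=I-(QV)^\top QV$, the singular values of $H$ lie in $[1-\varepsilon^2,1]$. Hence $\|H-W\|\le\varepsilon^2$, and $\|V-UW\|\le\varepsilon+\varepsilon^2\le2\varepsilon$.

*Multiplying by $U^\top$* gives $H-A=U^\top E(UH+QV)D^{-1}$. This has norm at most $\|U^\top EU\|+\varepsilon^2$, so $\|A-W\|\le\delta$. Now $V-UW=U(A-W)+EVD^{-1}$ completes the proof of (3).

Finally, substitute $V=UH+QV$ into the right side of (5). Using $HD^{-1}=\Lambda^{-1}A$ and (6), we obtain
$$V=(U+EU\Lambda^{-1})A+EQEVD^{-2}.\tag{7}$$
That is,
$$\boxed{\,R=(U+EU\Lambda^{-1})(A-W)+EQEVD^{-2}.\,}$$
The rows of the first term have norm at most $(\mu+a_1)\delta$. Since $EQEV=E^2V-EU(U^\top EV)$, the rows of the second have norm at most $b_2+\varepsilon a_1$. As $\delta\le3\varepsilon$, this proves (4). ∎

## 4. Proof of Theorem 1

**Parts (a) and (b).** Let $\ell=m+1$ for (a) and $\ell=m+2$ for (b). In both cases (P$_{\ell-1}$) holds and $\ell=o(\sqrt d)$.

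Hypothesis (P$_{\ell-1}$) consists of at most $n^3$ inequalities, and $n^3e^{-\nu L}$ decays faster than any power of $n$. So with high probability they all hold and $\|E\|\le C\sqrt d$. We work on this event, with $n$ large.

Weyl's inequality for singular values gives $\min_j|D_{jj}|\ge g$, where $g=cd-C\sqrt d$. Put
$$\varepsilon=\frac{C\sqrt d}{g}=\frac{\theta/\sqrt d}{1-\theta/\sqrt d},\qquad q=\frac{\sqrt{C_Ed}\,L}{g}=O(L/\sqrt d).$$
Both are at most $1/2$. Apply Lemma 4 to $M/g$ and $E/g$. Its quantities satisfy
$$\delta=O\Big(\frac{\|U^\top EU\|+1}{d}\Big)=O(d^{-1/2}),\qquad a_k\le\sqrt r\,\mu q^k\quad(0\le k<\ell).$$
The bound on $a_k$ holds because each entry of $(E/g)^kU$ has modulus at most $\mu q^k$. Summing (2) over $j\le k<\ell$ gives
$$b_j\le4\sqrt r\,\mu q^j+b_\ell\qquad(0\le j<\ell).\tag{8}$$
Since $\ell=o(\sqrt d)$, we also have
$$b_\ell\le\varepsilon^\ell\le2(\theta/\sqrt d)^\ell.\tag{9}$$
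This is $O(t/\sqrt d)$ in case (a) and $O(t/d)$ in case (b).

Inserting (8) with $j=1$ into (3) proves (a). Inserting (8) with $j=2$ into (4) proves the bound on $R$ in (b). The other bound in (b) is $\|EU\Lambda^{-1}W\|_{2,\infty}\le a_1$.

**Part (c).** Put $\Xi_n=n^{-1}X^\top X$. From $\rho^{1/2}X=U\Lambda^{1/2}W_X$ we get $W_X^\top\Lambda W_X=d\,\Xi_n$, and hence
$$U\Lambda^{-1}W_X=\rho^{1/2}X(d\,\Xi_n)^{-3/2}.$$
Multiply the definition of $R$ on the right by $n\rho^{1/2}W^\top W_X$ and take row $i$:
$$n\rho^{1/2}W_X^\top(WV_i-U_i)=\Xi_n^{-3/2}\,d^{-1/2}(EX)_i+n\rho^{1/2}W_X^\top WR_i .$$
By (b), the last term has norm $\lesssim\rho^{-1/2}\Delta'$, so it tends to zero in probability. Hypothesis (N) and Slutsky's theorem give (1). ∎

## 5. Proof of Theorem 3

We use two devices familiar from the analysis of Krylov methods. A Chebyshev polynomial gives the upper bound, and a tridiagonal matrix gives the matching lower bound.

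### Sufficiency

We sharpen (9) and leave the rest of Section 4 unchanged. Let $T_\ell$ be the Chebyshev polynomial defined by $T_\ell(\cos\varphi)=\cos\ell\varphi$, and put
$$p(x)=2(\varepsilon/2)^\ell\,T_\ell(x/\varepsilon).$$
This polynomial is monic of degree $\ell$, and $\|p(E/g)\|\le2(\varepsilon/2)^\ell$. Its roots lie in $[-\varepsilon,\varepsilon]$, so its coefficient of $x^j$ has modulus at most $\binom\ell j\varepsilon^{\ell-j}$.

Expanding $p(E/g)V$ and using (8),
$$\begin{aligned}
b_\ell&\le2(\varepsilon/2)^\ell+\sum_{j<\ell}\binom\ell j\varepsilon^{\ell-j}b_j\\
&\le2(\varepsilon/2)^\ell+4\sqrt r\,\mu(q+\varepsilon)^\ell+\big((1+\varepsilon)^\ell-1\big)b_\ell .
\end{aligned}$$
Since $\ell\varepsilon\to0$, the last term is at most $b_\ell/2$ for large $n$. Also $\ell\ge2$ and $q+\varepsilon\le1$. Therefore
$$b_\ell=O\Big(\Big(\frac{\theta}{2\sqrt d}\Big)^\ell+\frac{\sqrt r\,\mu L^2}{d}\Big).$$
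The second summand is absorbed by the other terms in (a) and (b). Thus Theorem 1 holds with $t$ replaced by $2^{-m}t$.

For $m=K$, this quantity is $\tau/\sqrt n\le\tau\mu$. So $\tau=O(L)$ gives (I), and $\tau=O(L^2)$ gives (II). Finally, $\rho^{-1/2}\tau/\sqrt n=\tau/\sqrt d$, so $\tau=o(\sqrt d)$ gives (III).

### Necessity

**The model.** Let $\ell\in\{K+1,K+2\}$ and let $n$ be large. Let $v_0,\dots,v_{\ell-1}$ have first coordinate zero and be the discrete cosine vectors on the other coordinates. Explicitly, for $1\le s\le n-1$ and $1\le j<\ell$,
$$v_0(s+1)=\frac1{\sqrt{n-1}},\qquad v_j(s+1)=\sqrt{\frac2{n-1}}\,\cos\frac{\pi j(s-\frac12)}{n-1}.$$
Let $v_\ell=e_1$, the first standard basis vector. The vectors $v_0,\dots,v_\ell$ are orthonormal. With $h=C\sqrt d/2$, define
$$M=cd\,v_0v_0^\top,\qquad E=h\sum_{j=0}^{\ell-1}\big(v_jv_{j+1}^\top+v_{j+1}v_j^\top\big).$$

Here $U=v_0$ and $\mu=(n-1)^{-1/2}$. In the basis $(v_j)$, the matrix $E/h$ is the adjacency matrix of a path. So $\|E\|\le2h=C\sqrt d$, and (S) holds.

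For $1\le k<\ell$, the vector $E^kv_0$ is a nonnegative combination of $v_0,\dots,v_k$, with coefficient sum at most $(2h)^k$. Hence
$$\|E^kv_0\|_\infty\le\sqrt2\,(C\sqrt d)^k\|v_0\|_\infty ,$$
and (P$_{\ell-1}$) holds with $C_E=C^2$.

**The leading eigenvector.** The matrix $M+E$ vanishes on the orthogonal complement of the $v_j$. On their span it is a nonnegative irreducible tridiagonal matrix with a positive diagonal entry. By the Perron–Frobenius theorem, $V=\pm\sum_jx_jv_j$ with all $x_j>0$. Its eigenvalue satisfies $0<\hat\lambda\le cd+2h$.

The eigenvalue equation gives $\hat\lambda x_j\ge hx_{j-1}$ for $1\le j\le\ell$, and (6) gives $x_0\to1$. Since $\ell=o(\sqrt d)$, the first coordinate of $V$ satisfies
$$|V_1|=x_\ell\ge x_0\Big(\frac h{cd+2h}\Big)^\ell\ge\frac12\Big(\frac\theta{2\sqrt d}\Big)^\ell\tag{10}$$
for large $n$. On the other hand, $U_1=(EU)_1=0$ and $U^\top EU=0$. So for either choice $W=\pm1$, both $\|V-UW\|_{2,\infty}$ and $\|R\|_{2,\infty}$ are at least $|V_1|$.

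**Statement (I).** Take $\ell=K+1$. By (10), the error is at least $\theta\tau/(4\sqrt{nd})$. Statement (I) asserts that it is $O(L/\sqrt{nd})$. This forces $\tau=O(L)$.

**Statement (II).** Take $\ell=K+2$. By (10), $\|R\|_{2,\infty}\ge\theta^2\tau/(8d\sqrt n)$. Statement (II) asserts that it is $O(L^2/(d\sqrt n))$. This forces $\tau=O(L^2)$.

**Statement (III).** Again take $\ell=K+2$. Hypothesis (N) holds with $X=\sqrt{cn}\,v_0$, $\Xi=c$, $i=1$ and $\Gamma_1=0$. A singular $\Gamma_i$ is allowed in [2]. Moreover, $\rho^{-1/2}\Delta\sim L^2/\sqrt d\to0$. So (III) asserts that $\sqrt{nd}\,V_1\to0$. By (10), $\sqrt{nd}\,|V_1|\ge\theta^2\tau/(8\sqrt d)$. This forces $\tau=o(\sqrt d)$. ∎

**Remark.** Requiring centered noise does not remove these examples. The reflection $v_j\mapsto(-1)^jv_j$ conjugates $M+E$ to $M-E$. Multiplying $E$ by a fair random sign therefore centers it and leaves $|V_1|$ unchanged.
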